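\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathrm e}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.} }

\begin{document}

\title{Size Ramsey Asymptotics for Bipartite Graphs\\ with Both Parts Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the size Ramsey number $\hat r(K_{s_1,t_1},\dots,K_{s_r,t_r})$ whenever $\min_i t_i/(s\ln(rs))\to\infty$, where $s=\max_i s_i$. Both $s$ and the number $r$ of colours may grow. For example, $\hat r(K_{s,t},K_{s,t})=(\E/2+o(1))s^2t2^s$ if $s\to\infty$ and $t/(s\ln s)\to\infty$. Pikhurko obtained the asymptotics for fixed $r$ and $s$. For growing $s$, Conlon, Fox and Wigderson obtained the order of magnitude in the symmetric two-colour case.

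We also prove that, for rational parameters, the limit in Pikhurko's theorem on general bipartite graphs is rational and the error term is eventually periodic. Finally, we disprove the conjecture of Lortz and Mengersen (1998) on stars versus paths.
\end{abstract}

\section{Introduction}

Call a colouring of the edges of a graph $G$ with colours from $[r]=\{1,\dots,r\}$ \emph{$(F_1,\dots,F_r)$-free} if no colour $i$ contains a copy of $F_i$. When there is no such colouring, $G$ \emph{arrows} $(F_1,\dots,F_r)$. The \emph{size Ramsey number} $\hat r(F_1,\dots,F_r)$ is the least number of edges in an arrowing graph.

Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} introduced this function and asked how it behaves for complete bipartite graphs. For $s\le t$, their counting argument and the random colouring of Erd\H os and Rousseau~\cite{ER} give
$$\Omega(st2^s)\le \hat r(K_{s,t},K_{s,t})\le (\E/2+o(1))\,s^2t2^s,\qquad s\to\infty;$$
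see \cite[Section~2]{CFW}.

Pikhurko~\cite{P} studied bipartite graphs in which one part is fixed and the other is either fixed or grows linearly with $n$. He proved that $\hat r/n$ has a limit, and for complete bipartite graphs he expressed the limit through a family of linear programs. Some further limits are computed in~\cite{P2}. His result shows that the constant $\E/2$ is correct when $t$ is sufficiently large in terms of $s$. He left open the case in which both parts grow.

Conlon, Fox and Wigderson~\cite{CFW} proved that
$$\hat r(K_{s,t},K_{s,t})\ge 10^{-4}s^{2-s/t}\,t2^s,\qquad t\ge s+2.$$
This determines the function up to a constant factor for $t=\Omega(s\ln s)$, and it is the best lower bound for growing $s$ that we know of.

Our main result, Theorem~\ref{th:main}, gives the asymptotic value as soon as $t$ is large compared with $s\ln s$, and it covers any number of colours and unequal graphs. With $s=\max s_i$ and $t=\min t_i$, it implies that
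\begin{equation}\label{eq:intro}
\hat r(K_{s_1,t_1},\dots,K_{s_r,t_r})=\left(1-O\Big(\sqrt{s\ln(rs)/t}\,\Big)\right)\rho .
\end{equation}
The implied constant is absolute, and $\rho$ is an explicit minimum over one integer parameter, see~\eqref{eq:rho}. For $r$ equal graphs this becomes
\begin{equation}\label{eq:diag}
\hat r(K_{s,t},\dots,K_{s,t})=\left(\frac{\E}2+O\Big(\frac1s+\sqrt{\frac{s\ln(rs)}t}\,\Big)\right)(r-1)\,s^2\,t\,r^s .
\end{equation}
The theorem also allows some of the graphs to stay fixed, so it contains Pikhurko's determination of the limit for complete bipartite graphs.

We prove two more results in the original setting of~\cite{P}. If the part sizes are linear in $n$ up to $O(1)$, then Pikhurko's general theorem gives $\hat r=\gamma n+O(1)$. Theorem~\ref{th:periodic} shows that for rational parameters $\gamma$ is rational and the $O(1)$ term is eventually periodic.

The other result concerns a star versus the path $P_m$ or the cycle $C_m$ on $m$ vertices. Faudree, Rousseau and Sheehan~\cite{FRS} noted the bound $\hat r(K_{1,n},C_{2k})\le 2kn$. Lortz and Mengersen~\cite{LM} conjectured that, for $k\ge2$ and large $n$,
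\begin{equation}\label{eq:LM}
\hat r(K_{1,n},P_{2k+1})=2kn-k,\qquad \hat r(K_{1,n},P_{2k})=2kn-k(k+3)/2,
\end{equation}
and verified this for $k=2,3$. The conjecture is discussed, and left open, in~\cite{P}. Theorem~\ref{th:paths} shows that for all three graphs the coefficient of $n$ is $k+O(k^{3/4})$. Thus~\eqref{eq:LM} is false for large $k$.

We do not obtain the asymptotics for $t=O(s\ln s)$. In particular, the order of magnitude of $\hat r(K_{n,n},K_{n,n})$ is not determined here. No attempt is made to optimise numerical constants.

\section{Definitions}\label{defs}

For a graph $P$ and a vector $\B m$ of non-negative integers indexed by $V(P)$, the \emph{blow-up} $P(\B m)$ is obtained by replacing each vertex $v$ with $m_v$ independent vertices and each edge with a complete bipartite graph.

Let $1\le q\le r$, and let $F_1,\dots,F_r$ be non-empty bipartite graphs without isolated vertices. For $i\in[q]$ fix a bipartition $V_1(F_i)\cup V_2(F_i)$. Let $F_{i,n}$ be the blow-up of $F_i$ in which the vertices of $V_1(F_i)$ have multiplicity $1$ and each $v\in V_2(F_i)$ has multiplicity $m_v(n)=(c_v+o(1))n$, where $c_v>0$. Put
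$$\B F_n=(F_{1,n},\dots,F_{q,n},F_{q+1},\dots,F_r).$$
Pikhurko's theorem~\cite{P} states that there is a finite limit
\begin{equation}\label{eq:limit}
\gamma=\lim_{n\to\infty}\hat r(\B F_n)/n .
\end{equation}

The remaining definitions are for complete bipartite graphs. For an integer $k\ge1$, let $\phi_k$ be the piecewise linear extension of the binomial coefficient:
$$\phi_k(m+\theta)=\binom mk+\theta\binom m{k-1},\qquad m\in\mathbb Z_{\ge0},\ 0\le\theta\le1.$$
It is convex, vanishes on $[0,k-1]$, and increases strictly to infinity after that.

\begin{lemma}\label{lm:phi}
{\rm(i)} If $a$ is a positive integer and $0\le x\le a$, then the sequence $\big(\phi_k(x)/\binom ak\big)^{1/k}$, $k\in[a]$, starts at $x/a$ and is non-increasing.

{\rm(ii)} The function $\phi_k(x)/(x-k+1)^k$ is non-increasing for $x>k-1$.
\end{lemma}

\begin{proof}
Write $x=m+\theta$. In (i), $\phi_k(x)$ is the $k$-th elementary symmetric function of the $a$ numbers $1,\dots,1,\theta,0,\dots,0$ with sum $x$, so the statement is Maclaurin's inequality. In (ii), for non-integer $x$ we have
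$$\phi_k(x)/\phi_k'(x)=(m-k+1)/k+\theta\ge(x-k+1)/k,$$
so the logarithmic derivative of the function is at most $0$.
\end{proof}

Fix $r\ge2$ and positive integers $s_1,\dots,s_r$, and write
$$s=\max_i s_i,\qquad \sigma=\sum_{i=1}^r(s_i-1),\qquad \sigma_i=\sigma-(s_i-1).$$
Let $\B t=(t_1,\dots,t_r)$ be a non-zero vector of non-negative reals. For every integer $a>\sigma$ there are unique reals $b(a)>0$ and $x_i(a)\ge s_i-1$ such that
\begin{equation}\label{eq:b}
\sum_{i=1}^r x_i(a)=a,\qquad b(a)\,\phi_{s_i}(x_i(a))=t_i\binom a{s_i}\quad\text{for all } i\in[r].
\end{equation}
Indeed, the second condition determines the $x_i$ from $b$, and their sum decreases continuously and strictly from $\infty$ to $\sigma$ as $b$ runs over $(0,\infty)$. Define
\begin{equation}\label{eq:rho}
\rho=\rho(\B t)=\min\{a\,b(a)\mid a\in\mathbb Z,\ a>\sigma\}.
\end{equation}
For instance, if all $s_i=s$ and all $t_i=t$, then $b(a)=t\binom as/\phi_s(a/r)$.

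We also define $N>0$ and $p_1,\dots,p_r$ by
$$p_i=(t_i/N)^{1/s_i},\qquad \sum_{i=1}^r p_i=1.$$
Lemma~\ref{lm:phi} gives
\begin{equation}\label{eq:x}
\frac{x_i(a)-s_i+1}{a-s_i+1}\le\Big(\frac{t_i}{b(a)}\Big)^{1/s_i}\le\frac{x_i(a)}a .
\end{equation}
Summing the second inequality over $i$, we get
\begin{equation}\label{eq:bN}
b(a)\ge N\ge\max_i t_i .
\end{equation}
Hence the minimum in~\eqref{eq:rho} is attained, and $\kappa=\rho/N$ is at least $1$.

\section{Periodicity of the Error Term}

A relation on non-negative integers is \emph{definable} (in Presburger arithmetic) if it can be built from linear inequalities with integer coefficients by logical connectives and quantifiers. Ginsburg and Spanier~\cite{GS} proved that a definable subset of $\mathbb Z_{\ge0}^2$ is a finite union of \emph{linear sets}
$$\{\B u_0+k_1\B u_1+\dots+k_j\B u_j\mid k_1,\dots,k_j\in\mathbb Z_{\ge0}\},\qquad \B u_0,\dots,\B u_j\in\mathbb Z_{\ge0}^2 .$$
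This is a standard route to periodicity results; see Woods~\cite{W}.

\begin{theorem}\label{th:periodic}
Let $\B F_n$ be as in Section~\ref{defs}, with $m_v(n)=\lfloor c_vn+c_v'\rfloor$ for rational $c_v>0$ and $c_v'$. Then $\gamma$ is rational, and there is a positive integer $M$ such that
$$\hat r(\B F_{n+M})=\hat r(\B F_n)+\gamma M$$
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
There are constants $c,K>0$ such that, for all large $n$, we have $\hat r(\B F_n)\le Kn$ and every edge of $F_{1,n}$ has an end of degree at least $cn$. Let $G$ be an arrowing graph of minimum size. Every edge of $G$ lies in a copy of $F_{1,n}$, since otherwise we could take a free colouring of the other edges and give this edge colour $1$. Thus the vertices of degree at least $cn$ meet all edges of $G$. There are at most $l=\lceil 2K/c\rceil$ of them.

So we need only consider graphs in which $[l]$ meets every edge. Such a graph is described by a graph $H$ on $[l]$ and, for each $A\subseteq[l]$, the number $g_A$ of outside vertices with neighbourhood $A$. It has $e(H)+\sum_A|A|g_A$ edges. A colouring of it is described by a colouring of $H$ and the numbers $g_{A_1,\dots,A_r}$ of outside vertices whose neighbourhood in colour $i$ is $A_i$ for every $i$. Here the $A_i$ are disjoint, and the only constraints are
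$$\sum_{A_1\cup\dots\cup A_r=A}g_{A_1,\dots,A_r}=g_A,\qquad A\subseteq[l].$$
There are finitely many choices for $H$ and its colouring. For each choice, every colour class is a blow-up of a fixed graph, with multiplicities $1$ and $g_{A_1,\dots,A_r}$.

For fixed graphs $P$ and $Q$, the relation ``$Q(\B m')$ contains $P(\B m)$'' is definable. It says that there are integers $w_{uv}\ge0$, for $u\in V(P)$ and $v\in V(Q)$, with $\sum_v w_{uv}=m_u$ and $\sum_u w_{uv}\le m'_v$, such that $w_{uv}=0$ or $w_{u'v'}=0$ whenever $uu'\in E(P)$ and $vv'\notin E(Q)$ (the case $v=v'$ included). The functions $m_v(n)$ are definable too. Hence so is the relation ``some graph with $m$ edges, all meeting $[l]$, arrows $\B F_n$''. Taking the least such $m$, we see that $\{(n,\hat r(\B F_n))\mid n\ge n_1\}$ is definable for some $n_1$.

Write this set as a finite union of linear sets. By~\eqref{eq:limit}, every non-zero vector $\B u_j$ with $j\ge1$ that occurs has the form $(\nu,\gamma\nu)$ with $\nu>0$. At least one occurs, so $\gamma$ is rational. Let $M$ be the product of all these $\nu$. For large $n$ the point $(n,\hat r(\B F_n))$ belongs to one of the infinite linear sets, and that set also contains $(n+M,\hat r(\B F_n)+\gamma M)$.
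\end{proof}

\section{Complete Bipartite Graphs}

We need three lemmas. The first is the usual count of stars, as in~\cite{EFRS,P}.

\begin{lemma}\label{lm:upper}
If all $t_i$ are positive integers and $a>\sigma$, then $K_{a,\lfloor b(a)\rfloor}$ arrows $(K_{s_1,t_1},\dots,K_{s_r,t_r})$.
\end{lemma}

\begin{proof}
Let $b=\lfloor b(a)\rfloor$ and suppose that $K_{a,b}$ has a free colouring. Extend it arbitrarily to $K_{a,b+1}$. Any $s_i$ vertices of the first part now have at most $t_i$ common neighbours in colour $i$. Let $\bar x_i$ be the average colour-$i$ degree in the second part. By convexity,
$$(b+1)\,\phi_{s_i}(\bar x_i)\le t_i\binom a{s_i}=b(a)\,\phi_{s_i}(x_i(a)).$$
Since $b+1>b(a)$, we get $\bar x_i<x_i(a)$ for all $i$. But both sides sum to $a$.
\end{proof}

\begin{lemma}\label{lm:kappa}
{\rm(i)} For every $i\in[r]$ we have $\kappa\le11s(\sigma_i+1)\le11rs^2$.

{\rm(ii)} If $0<t_0\le N$ and $t_j\ge t_0$ for all $j$ with $s_j\ge2$, then $\kappa\le25s\sqrt{N/t_0}$.
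\end{lemma}

\begin{proof}
Put $p_j'=p_j\E^{-1/s_j}$ and
$$U=\sum_j(s_j-1)(1-p_j'),\qquad W=1-\sum_jp_j'\ge\sum_j\frac{p_j}{2s_j}\ge\frac1{2s}.$$
As $U\ge\sigma W$, the integer $a=\lfloor U/W\rfloor+1$ exceeds $\sigma$. If $b(a)\ge\E N$, then~\eqref{eq:x} gives $x_j(a)\le(s_j-1)(1-p_j')+ap_j'$. Summing over $j$ yields $aW\le U$, which is false. Hence
$$\kappa\le \E a\le\E\,(U/W+1).$$

(i) For $j\ne i$ we have $s_j\le\sigma_i+1$, so $1-p_i'\le W+\sum_{j\ne i}p_j\le(2\sigma_i+3)W$. Therefore
$$U/W+1\le2s\sigma_i+(s-1)(2\sigma_i+3)+1\le4s(\sigma_i+1).$$

(ii) Let $z=N/t_0$, so that $p_j\ge z^{-1/s_j}$ when $s_j\ge2$. We check that the $j$-th term of $U$ is at most $4p_j\sqrt z$. For $s_j=1$ the term is zero. For $s_j\in\{2,3\}$ we have $p_j\sqrt z\ge1$. For $s_j\ge4$ the term is at most
$$s_j\ln(1/p_j')\le1+\ln z\le4z^{1/4}\le4p_j\sqrt z.$$
Thus $U\le4\sqrt z$ and $\kappa\le\E\,(8s\sqrt z+1)\le25s\sqrt z$.
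\end{proof}

The third lemma lets us replace very small $t_i$ by zero.

\begin{lemma}\label{lm:zero}
Let $0<\e<1$ and $q\in[r]$. Suppose that all $t_i$ are positive and
\begin{equation}\label{eq:small}
t_i\le\big(\e/(rs)^2\big)^{s_i}\max_jt_j\qquad\text{for } q<i\le r .
\end{equation}
Then $\B t'=(t_1,\dots,t_q,0,\dots,0)$ satisfies $\rho(\B t')\ge(1-\e)\rho(\B t)$.
\end{lemma}

\begin{proof}
Fix $a>\sigma$, and let $(b,x_i)$ and $(b',x_i')$ solve~\eqref{eq:b} for $\B t$ and $\B t'$. The numbers $y_i=x_i-s_i+1$ sum to $a-\sigma$, and so do the numbers $y_i'=x_i'-s_i+1$. For $i>q$ we have $y_i'=0$, while \eqref{eq:x}, \eqref{eq:bN} and~\eqref{eq:small} give $y_i\le\e a/(rs)^2$. Since $a\le(\sigma+1)(a-\sigma)\le rs(a-\sigma)$, we obtain $\sum_{i>q}y_i\le(\e/s)(a-\sigma)$. So some $i\le q$ has $y_i\ge(1-\e/s)y_i'$. By Lemma~\ref{lm:phi}(ii),
$$b'/b=\phi_{s_i}(x_i)/\phi_{s_i}(x_i')\ge(1-\e/s)^{s_i}\ge1-\e.$$
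This holds for every $a$, which proves the lemma.
\end{proof}

We now come to the main theorem. Its proof uses three earlier ideas. Letting each vertex colour its edges according to the optimum for its own degree is the primal form of Pikhurko's application of the Farkas Lemma~\cite{P}. Random colourings with prescribed colour counts were used for this problem by Conlon, Fox and Wigderson~\cite{CFW}, who applied them to dyadic blocks of vertices. The union bound along the degree sequence follows the Erd\H os--Rousseau argument~\cite{ER} as presented in~\cite{CFW}. To avoid losing a constant factor we use a single, low degree threshold. We must then exclude copies whose small part contains a vertex of low degree, and Lemma~\ref{lm:kappa} makes this possible.

\begin{theorem}\label{th:main}
Let $r\ge2$, $q\in[r]$ and $0<\e<1$. Let $1\le s_i\le t_i$, $i\in[r]$, be integers, and put $s=\max s_i$. Suppose that
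$$t_i\ge t_0:=10^5\,\e^{-2}s\ln(rs)\qquad\text{for } i\in[q],$$
and that the remaining $t_i$, if any, satisfy~\eqref{eq:small}. Then
$$(1-2\e)\,\rho(\B t)\le\hat r(K_{s_1,t_1},\dots,K_{s_r,t_r})\le\rho(\B t).$$
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{lm:upper}. In the rest of the proof, $\rho$, $N$, $\kappa$, $p_i$, $b(a)$ and $x_i(a)$ refer to $\B t'=(t_1,\dots,t_q,0,\dots,0)$. By Lemma~\ref{lm:zero}, it suffices to find a free colouring of an arbitrary graph $G$ with $e(G)\le(1-\e)\rho$. We delete isolated vertices, so that $G$ has at most $2\rho$ vertices. Note that $t_0\ge6\cdot10^4s/\e^2$.

Let $D=4\kappa/\e$. Let $B$ be the set of vertices of degree greater than $D$, and let $Y=V(G)\setminus B$. Then
$$|B|\le2\rho/D=\e N/2.$$

Each edge inside $B$ or inside $Y$ receives colour $i$ with probability $p_i$. A vertex $y\in Y$ with $d\ge1$ neighbours in $B$ colours its edges to $B$ as follows. If $d>\sigma$, put $a=d$ and $x_i=x_i(d)$. If $d\le\sigma$, put $a=\sigma$ and $x_i=s_i-1$, and add $a-d$ dummy edges. Cut $[0,a)$ into half-open intervals of lengths $x_1,\dots,x_r$. Choose $\xi\in[0,1)$ uniformly, and let $a_i$ be the number of points of $\xi+\mathbb Z$ in the $i$-th interval. Then $a_i\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$ has mean $x_i$, and $\sum a_i=a$. Colour the $a$ edges uniformly at random, subject to using each colour $i$ exactly $a_i$ times. The choices for the edges inside $B$, the edges inside $Y$, and the vertices $y\in Y$ are mutually independent.

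If $i>q$, then $p_i=0$ and always $x_i=s_i-1$. So every edge of colour $i$ has an end of colour-$i$ degree at most $s_i-1$, and this colour contains no $K_{s_i,t_i}$. From now on fix $i\in[q]$ and let
$$\beta=\max\left\{\frac2{\sigma_i+2},\ \sqrt{\frac{t_i}N}\right\}.$$
Observe that $p_i^{s_i}=t_i/N\le\beta$.

\claim1 Let $y\in Y$ have $d$ neighbours in $B$. For $k\in[d]$, let $\pi(k)$ be the probability that $k$ given edges from $y$ to $B$ all get colour $i$. Then
\begin{itemize}
\item[(a)] $\pi(s_i)\le t_id/\rho$ if $s_i\le d$;
\item[(b)] $\pi(k)\le p_i^k$ if $k\ge s_i$;
\item[(c)] $\pi(k)\le\beta^{k/s_i}$ for all $k$.
\end{itemize}

We have $\pi(k)=\mathbb E\binom{a_i}k/\binom ak=\phi_k(x_i)/\binom ak$. If $d\le\sigma$, then $\pi(k)=0$ for $k\ge s_i$. Otherwise $\pi(s_i)=t_i/b(d)$, where $b(d)\ge\max\{\rho/d,N\}$. This gives (a) and, with Lemma~\ref{lm:phi}(i), also (b).

By the same lemma, (c) follows once we show that $P=x_i/a$ satisfies $P^{s_i}\le\beta$. If $x_i\le2(s_i-1)$, then $a\ge x_i+\sigma_i\ge x_i(1+\sigma_i/(2s_i))$, and Bernoulli's inequality gives $P^{s_i}\le2/(\sigma_i+2)$. If $x_i>2(s_i-1)$, then $d>\sigma$, and \eqref{eq:x} and~\eqref{eq:bN} give
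$$p_i\ge\frac{x_i-s_i+1}{a-s_i+1}\ge\frac{x_i/2}{a-x_i/2}=\frac P{2-P}\ge P^2.$$
So $P^{s_i}\le\sqrt{t_i/N}$, and the claim is proved.

\claim2 We have $D\beta\le t_i/20$, and consequently $2\E D\beta/t_i\le1/\E$.

\smallskip
By Lemma~\ref{lm:kappa}(i), $2D/(\sigma_i+2)\le88s/\e\le t_i/20$. If $s_j=1$ for all $j>q$, then Lemma~\ref{lm:kappa}(ii) applies to $\B t'$, and
$$D\sqrt{t_i/N}\le\frac{100s}\e\sqrt{\frac{t_i}{t_0}}\le\frac{100s}\e\cdot\frac{t_i}{t_0}\le\frac{t_i}{20}.$$
Suppose that $s_j\ge2$ for some $j>q$. By~\eqref{eq:small}, the largest entry of $\B t$ is among the first $q$ and is at least $(rs)^4/\e^2$. Hence $D\le44rs^2/\e\le22\sqrt N$. Also $s\ge2$, so $t_i\ge t_0>440^2$. Thus $D\sqrt{t_i/N}\le22\sqrt{t_i}\le t_i/20$, as claimed.

\medskip
For a copy of $K_{s_i,t_i}$, denote its parts by $S$ and $T$, where $|S|=s_i$.

\claim3 The probability that there is a colour-$i$ copy with $S\subseteq B$ is at most $(rs)^{19s}\E^{-\e^2t_i/8}$.

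\smallskip
List the vertices as $v_1,v_2,\dots$ in non-increasing order of degree, so that $v_j$ has degree at most $2\rho/j$. Fix an $s_i$-set $S\subseteq B$ with last vertex $v_j$; there are at most $j^{s-1}$ such sets. The number $X$ of vertices joined to all of $S$ in colour $i$ is a sum of independent indicators. A vertex of $B$ contributes at most $t_i/N$ to the mean, so Claim~1(a) gives
$$\mathbb EX\le t_i\left(\frac{|B|}N+\frac{e(G)}\rho\right)\le(1-\e/2)\,t_i .$$
By Claim~1(b), a vertex of $Y$ also contributes at most $t_i/N$. Only neighbours of $v_j$ contribute, so $\mathbb EX\le2\kappa t_i/j$ as well.

If $\mathbb EX\le\theta t_i$ with $0<\theta\le1$, Chernoff's bound gives $\Pr(X\ge t_i)\le(\theta\E^{1-\theta})^{t_i}$. Let $J=20\kappa$. We take $\theta=1-\e/2$ for $j\le J$ and $\theta=2\kappa/j$ for $j>J$. As $t_i\ge s+1$, the probability in the claim is at most
$$J^s\E^{-\e^2t_i/8}+\sum_{j>J}j^{s-1}\Big(\frac J{3j}\Big)^{t_i}
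\le J^s\E^{-\e^2t_i/8}+3^{-t_i}J^{s+1}\sum_{j>J}j^{-2}\le2J^{2s}\E^{-\e^2t_i/8}.$$
The claim follows because $rs\ge2$ and $J\le220rs^2\le(rs)^9$.

\claim4 The probability that there is a colour-$i$ copy with $S\cap Y\ne\emptyset$ is at most $2(rs)^{15s}\E^{-t_i/2}$.

\smallskip
Such a copy can exist only if $t_i\le D$, so assume this. Then
$$D\le D^2/t_0\le(44rs^2/\e)^2/t_0\le(rs)^3 .$$
Let $h=\lceil t_i/2\rceil\ge s_i$. The part $T$ has an $h$-subset $T'$ lying inside $B$ or inside $Y$. The neighbourhood of any vertex of $Y$ has at most $D^h/h!\le(2\E D/t_i)^h$ subsets of size $h$.

First consider $T'\subseteq B$. There are at most $(2\rho)^{s_i}(2\E D/t_i)^h$ choices of $(S,T')$. The vertices of $S$ are joined to all of $T'$ in colour $i$ independently of each other. Each is so joined with probability at most $p_i^h$; for $S\cap Y$ this is Claim~1(b). By Claim~2, $2\E D/N\le2\E D\beta/t_i\le1/\E$. As $4\kappa\le D$, the total probability is at most
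$$(2\kappa N)^{s_i}\Big(\frac{2\E D}N\Big)^h=(4\E\kappa D)^{s_i}\Big(\frac{2\E D}N\Big)^{h-s_i}\le D^{2s}\E^{2s-h}.$$

Now consider $T'\subseteq Y$. Choose $u\in S\cap Y$, then $T'$ among the neighbours of $u$, and then $S$ among the neighbours of the first vertex of $T'$. This gives at most $2\rho\,(2\E D/t_i)^hD^{s_i}$ choices. The vertices $y\in T'$ are joined to all of $S$ in colour $i$ independently of each other. Each is so joined with probability at most $\beta$, by Claim~1(c) and $p_i\le\beta^{1/s_i}$. This probability is also at most $p_i$, because of the edge $yu$. We use the bound $p_i$ for $s_i$ vertices of $T'$ and the bound $\beta$ for the others. By Claim~2, the total probability is at most
$$2\kappa N\Big(\frac{2\E D}{t_i}\Big)^hD^{s_i}\cdot\frac{t_i}N\,\beta^{h-s_i}\le2\kappa t_iD^{2s_i}\E^{s_i-h}\le D^{2s+2}\E^{s-h}.$$
Both totals are at most $D^{4s}\E^{2s-h}\le(rs)^{15s}\E^{-t_i/2}$, which proves the claim.

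\medskip
By Claims 3 and 4, summed over $i\in[q]$, the colouring fails to be free with probability at most
$$3r(rs)^{19s}\E^{-\e^2t_0/8}=3r(rs)^{19s-12500s}<1.$$
So $G$ has a free colouring.
\end{proof}

Taking $q=r$ gives~\eqref{eq:intro}. If instead $r$, the $s_i$ and $t_{q+1},\dots,t_r$ are fixed and $t_i=(\tau_i+o(1))n$ with $\tau_i>0$ for $i\le q$, then the hypotheses hold for every $\e$ once $n$ is large. Since $\rho$ is monotone and homogeneous in $\B t$, Lemma~\ref{lm:zero} identifies the limit found in~\cite{P} as $\rho(\tau_1,\dots,\tau_q,0,\dots,0)$.

When the $s_i$ are large and no colour is too rare, the minimum in~\eqref{eq:rho} can be evaluated.

\begin{corollary}\label{cr:formula}
Fix $c>0$. Suppose that $cs\le s_i\le t_i$ and $p_i\ge c/r$ for all $i\in[r]$, and let $t=\min t_i$. Then
$$\hat r(K_{s_1,t_1},\dots,K_{s_r,t_r})=\left(\frac\E2+O\Big(\frac1s+\sqrt{\frac{s\ln(rs)}t}\,\Big)\right)\frac{\sum_is_i(1-p_i)}{\sum_ip_i/s_i}\,N,$$
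where the implied constant depends only on $c$.
\end{corollary}

\begin{proof}
Put $\alpha=\frac12\sum s_i(1-p_i)=\Theta(rs)$ and $\omega=\sum p_i/s_i=\Theta(1/s)$. By~\eqref{eq:intro}, we have to show that $\kappa=(\E+O(1/s))\alpha/\omega$. In view of Lemma~\ref{lm:kappa}(i), we may assume that $s$ is large. For $a>\sigma$ write $x_i=x_i(a)$, $b(a)=\E^\lambda N$ with $\lambda\ge0$, and
$$z_i=p_i\E^{-\lambda/s_i}=\Big(\phi_{s_i}(x_i)\Big/\binom a{s_i}\Big)^{1/s_i}.$$

By the inequality of arithmetic and geometric means and the convexity of $j\mapsto1/(a-j)$,
$$z_i\le\frac1{s_i}\sum_{j=0}^{s_i-1}\frac{\lceil x_i\rceil-j}{a-j}\le1-\frac{a-\lceil x_i\rceil}{a-(s_i-1)/2}.$$
Hence $x_i-az_i\ge(1-z_i)(s_i-1)/2-1\ge s_i(1-p_i)/2-3/2$. Summing over $i$ gives $a\lambda\omega\ge a(1-\sum z_i)\ge\alpha-3r/2$. As $a\E^\lambda\ge\E a\lambda$, the lower bound on $\kappa$ follows.

For the upper bound take $a=\lceil\alpha/\omega\rceil=\Theta(rs^2)$. By~\eqref{eq:x}, $0\le x_i-az_i\le s_i$. So $1-\E^{-\lambda/s}\le1-\sum z_i\le rs/a=O(1/s)$. It follows that $\lambda=O(1)$ and $x_i\ge az_i=\Omega(s^2)$. Therefore
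$$\ln z_i\ge\frac1{s_i}\sum_{j=0}^{s_i-1}\ln\frac{x_i-1-j}{a-j}=\ln\frac{x_i}a-\frac{s_i}{2x_i}+\frac{s_i}{2a}+O(s^{-2}),$$
which gives $x_i-az_i\le\frac{s_i}2(1-x_i/a)+O(x_i/s^2)$. We sum over $i$ and use $x_i/a\ge z_i\ge p_i(1-\lambda/s_i)$ to get
$$(1-O(1/s))\,a\lambda\omega=a\Big(1-\sum_iz_i\Big)\le\alpha+O(r).$$
Thus $\lambda\le1+O(1/s)$, and $\kappa\le a\E^\lambda\le(\E+O(1/s))\alpha/\omega$.
\end{proof}

If all $s_i=s$, the main term in Corollary~\ref{cr:formula} is $\frac\E2(r-1)s^2\big(\sum_it_i^{1/s}\big)^s$. For equal $t_i$ we have $p_i=1/r$, and we obtain~\eqref{eq:diag}.

\section{Paths and Cycles}

The graphs behind~\eqref{eq:LM} have $k$ vertices of degree about $2n$. We show that almost all of these degrees can be lowered to about $n$, at the cost of a few vertices of much larger degree.

\begin{theorem}\label{th:paths}
Let $d\ge5$ and $k>4d^2$ be fixed integers, and let $F$ be one of $P_{2k}$, $P_{2k+1}$, $C_{2k}$. Then, as $n\to\infty$,
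$$kn-\binom k2\le\hat r(K_{1,n},F)\le\frac{k+4d^3}{1-4/d}\,n+O(1).$$
\end{theorem}

\begin{proof}
We forbid a red $K_{1,n}$ and a blue $F$. If a graph has fewer than $k$ vertices of degree at least $n$, colour the edges meeting them blue and all other edges red. This colouring is free, because $F$ has $k$ disjoint edges. The lower bound follows.

For the upper bound, let $u$ be the least multiple of $d^{k-1}$ with $u\ge n/(1-4/d)$. Take disjoint sets $X$, $H$ and $Y$, where
$$|X|=k,\qquad |H|=4d^2,\qquad Y=[d]^X\times[u/d^{k-1}].$$
Join each vertex of $H$ to all of $Y$. Join $x\in X$ to the set $A_x$ of those $y\in Y$ whose $x$-coordinate is $1$. Then $|Y|=du$, $|A_x|=u$, and $|A_x\cap A_{x'}|=u/d$ for $x\ne x'$. The graph has $(k+4d^3)u$ edges. Consider any colouring in which all red degrees are less than $n$, where $n$ is large.

Let $Z$ consist of those $y\in Y$ that send more than $|H|/2$ red edges to $H$. Then $|Z|\le2n\le2u$. Call $x\in X$ \emph{bad} if $|A_x\cap Z|\ge3u/d$. The vectors $f_x=\B 1_{A_x}-\B 1_Y/d$ in $\mathbb R^Y$ are pairwise orthogonal, with $\|f_x\|^2\le u$. So Bessel's inequality gives
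$$\sum_{x\in X}\langle\B 1_Z,f_x\rangle^2\le u|Z|\le2u^2.$$
A bad vertex has $\langle\B 1_Z,f_x\rangle\ge u/d$, so at most $2d^2$ vertices are bad. Choose a set $X'\subset X$ of $k-4d^2$ vertices that are not bad. For $x\in X'$, the set $B_x$ of its blue neighbours in $Y\setminus Z$ satisfies
$$|B_x|\ge u-n-3u/d\ge u/d=|Y|/d^2.$$

Define a graph $\Gamma$ on the $k$ vertices of $X'\cup H$ by joining two vertices if they have more than $k$ common blue neighbours. It has three properties.
\begin{itemize}
\item[(a)] $H$ is a clique, since $|Y|-2n>k$.
\item[(b)] Every $x\in X'$ has at least $2d^2$ neighbours in $H$. Indeed, each $y\in B_x$ has at least $2d^2$ blue neighbours in $H$, and at least $2^{-|H|}|B_x|>k$ of these $y$ have the same blue neighbourhood in $H$.
\item[(c)] $X'$ has no independent set of size $d^2+1$. Otherwise the corresponding sets $B_x$ would cover at least $|Y|+u/d-\binom{d^2+1}2k>|Y|$ vertices.
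\end{itemize}

Partition $X'$ into as few paths of $\Gamma$ as possible, allowing one-vertex paths. Choosing one end of each path gives an independent set, so by (c) there are at most $d^2$ paths. By (b), we can greedily extend every path at both ends into $H$, using distinct vertices throughout. By (a), the extended paths and the rest of $H$ can be joined into a Hamilton cycle of $\Gamma$.

Choose distinct common blue neighbours for the $k$ edges of this cycle. This gives a blue $C_{2k}$, and hence a blue $P_{2k}$. Choosing two common neighbours for the last edge, and attaching one to each of its ends, gives a blue $P_{2k+1}$.
\end{proof}

For large $k$, the choice $d=\lceil k^{1/4}\rceil$ gives
$$k\le\lim_{n\to\infty}\frac{\hat r(K_{1,n},F)}n\le k+(8+o(1))k^{3/4}.$$
The choice $d=10$ bounds the limit by $\frac53(k+4000)$. So both formulae in~\eqref{eq:LM} fail for every $k>20000$ and all large $n$. We do not know the least $k$ for which they fail.

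\end{document}
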